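\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\res}{\operatorname{res}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}

\begin{document}

\begin{center}
{\Large\bf The Number of Non-Zero Parshin Residues.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mazin proved that a Parshin residue of a meromorphic top form vanishes unless its flag consists of closures of Whitney strata. Hence only finitely many residues are non-zero. We find the optimal bound for their number. The forms on $\PP^n$ with poles of any order along a hypersurface of degree $d$ have non-zero residues at no more than $d(d-1)\cdots(d-n+1)$ Parshin points. We prove a sharp bound of this kind for projective varieties with arbitrary singularities, in any characteristic, and determine the cases of equality. We also bound the number of non-zero compositions of Leray coboundary operators, independently of the stratification.
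\end{abstract}

\section{Introduction.}

A rational $1$-form on the projective line with $d$ poles has at most $d$ non-zero residues, whatever the orders of the poles are. A rational $2$-form on the plane has a residue at every local branch of its polar curve. The residues at a given point add up to zero, so only points with at least two branches matter. If the reduced curve has degree $d$, its multiplicities satisfy $\sum m_x(m_x-1)\le d(d-1)$. Therefore at most $d(d-1)$ residues are non-zero.

On a variety $V$ of dimension $n$, the residues of Parshin, Beilinson and Lomadze (\cite{P}, \cite{B}, \cite{L}) are attached to {\it Parshin points}. A Parshin point is a flag $V_n\supset\dots\supset V_0$ of irreducible subvarieties, $\dim V_j=j$, with a choice of a branch at each step. The residue at a flag is the sum of the residues at the Parshin points over it.

Over $\CC$ these residues were studied topologically by Brylinski and McLaughlin \cite{BrM} and by Mazin \cite{M1}, \cite{M2}. Mazin constructed Leray coboundary operators between the strata of a Whitney stratification. Composing them along a flag, he obtained a real torus $\tau_P$ for each Parshin point $P$ over the flag, and proved that
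\begin{equation}\label{integral}
\res_P\omega=\frac1{(2\pi i)^n}\int_{\tau_P}\omega .
\end{equation}
He deduced that a form regular on the open stratum can have a non-zero residue only at a flag of closures of strata \cite[Theorem 3.3]{M1}. This gives the finiteness of the set of non-zero residues and, with his relation between the operators, the Reciprocity Law.

Mazin's condition is not sufficient (Example \ref{umbrella}), and it does not say how many residues survive. General estimates for the degrees of Whitney strata, such as those in \cite{HN}, are of much higher order than $d^n$. In this paper we prove the optimal quantitative form of his theorem.

Let $U$ be a dense open subset of the smooth locus $V_{\reg}$. Call a Parshin point {\it essential for $U$} if it carries a non-zero residue of some rational $n$-form that is regular on the intersection of $U$ with a Zariski neighborhood of $V_0$. The form may depend on the Parshin point, and the orders of its poles are arbitrary.

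Our main result (Theorem \ref{main}) holds over any algebraically closed field. {\it Let $V\subset\PP^N$ be reduced, of pure dimension $n$ and degree $\delta$, and let $U$ be the complement in $V_{\reg}$ of a hypersurface of degree $d$. Then at most
$$
\delta\,(\delta+d-1)(\delta+d-2)\cdots(\delta+d-n)
$$
Parshin points are essential for $U$. The bound is attained for all $n$, $\delta$ and $d$.} For $V=\PP^n$ the bound is
$$
d(d-1)\cdots(d-n+1),
$$
and for $d\ge n$ it is attained exactly by the unions of $d$ hyperplanes in general position. We describe the extremal cases for all $\delta$. For a fixed irreducible $V$ of degree $\delta>1$ we do not determine the exact maximum, but the leading term $\delta d^n$ is optimal as $d\to\infty$.

There are three further results.
\begin{enumerate}
\item For a hypersurface in the algebraic torus with Newton polytope $\Delta$, at most $n!\operatorname{Vol}\Delta$ Parshin points of the torus are essential (Corollary \ref{torus}).
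\item We give a necessary and sufficient condition for $\tau_P$ to be non-zero in $H_n(U,\QQ)$ (Theorem \ref{criterion}). It shows that the main bound applies to the tori themselves.
\item For any Whitney stratification of $\PP^n$ adapted to a hypersurface, we give a sharp bound for the chains of strata, of any length, along which the composition of coboundary operators is non-zero in the rational homology of the complement (Theorem \ref{operators}).
\end{enumerate}

\begin{exam}\label{umbrella}
Consider the cubic in $\PP^4$ with the affine equation $x^2z+y^2w=0$. It is singular along the plane $x=y=0$, and the number of its local branches drops along the lines $z=0$ and $w=0$ of this plane. Every Whitney stratification therefore has at least two complete flags of closures of strata. Our bound is $3\cdot2\cdot1\cdot0$, so neither flag carries a residue.
\end{exam}

\begin{exam}
The factors of the bound do not estimate the number of choices at the individual steps of a flag. Take three general surfaces $f_i=0$ of degree $s\ge3$ in $\PP^3$ through the line $x=y=0$. Write $f_i=a_i(z)x+b_i(z)y+\cdots$. The residue of $x\,dx\wedge dy\wedge dz/f_1f_2f_3$ along the first surface and then along the line is
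$$
\pm\frac{b_1\,dz}{(a_1b_2-a_2b_1)(a_1b_3-a_3b_1)} .
$$
It has $4s-4$ simple poles, while the last factor of the bound is $d-2=3s-2$.
\end{exam}

The proof treats all essential points at once. We construct rational functions $\varphi_1,\dots,\varphi_n$ of small degree that behave like local parameters at every one of them. All essential points then lie over the coordinate flag under the map $\varphi=(\varphi_1,\dots,\varphi_n)$. Their number is therefore at most the degree of $\varphi$.

\begin{exam}
Let $f=z(z-xy)$ on $\CC^3$. The form $dx\wedge dy\wedge dz/f$ has residues $\pm1$ at four flags. Each consists of a component of $\{f=0\}$, the $x$-axis or the $y$-axis, and the origin. Here one can take $\varphi=(x+y,\ z+xy,\ f)$, a map of degree $4$.
\end{exam}

Several earlier results bound related quantities. Hodge theory controls the number of linearly independent iterated residues; see Brown and Dupont \cite[Section 4]{BD}. Olano \cite{O} bounds the number of isolated singular points of given Hodge type on a projective hypersurface. Schwede and Tucker \cite{ST} bound the number of log canonical centers of a log canonical pair through a point, and the number of compatibly Frobenius split subvarieties. These results do not count flags, and we know of no earlier sharp bound for the number of non-zero residues when $n\ge3$. Two ideas in the proof have precedents. The use of the Cartier operator to produce sections of adjoint sheaves is standard in characteristic $p$; see \cite{S}. The degree of a variety is expressed as a weighted count of flags in the theory of Seshadri stratifications \cite{CFL}, where suitable functions are part of the data.

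\medskip
\noindent{\bf Structure of the paper.} Section \ref{review} recalls Parshin points and the Cartier operator. The rest of Section 2 constructs the functions $\varphi_j$. Section 3 derives the bounds, settles the case of equality, and then returns to the coboundary operators.

\section{Common Parameters for Parshin Points.}

The field $k$ is algebraically closed, and $n\ge1$.

\subsection{Parshin Points and the Cartier Operator Reviewed.}\label{review}

\begin{df}
A {\it Parshin point} $P$ of $V$ is a sequence $W_n,\dots,W_0$, where $W_n$ is the normalization of a component of $V$ and $W_{j-1}$ is the normalization of a prime divisor of $W_j$. The images $V_j$ of the $W_j$ in $V$ form the {\it flag} of $P$.
\end{df}

This is equivalent to the definition in \cite[Section 3.1]{M1}. Every complete flag is the flag of some Parshin point.

Let $K=k(W_n)$. Choose {\it local parameters} $u_1,\dots,u_n\in K$. This means that $u_j$ can be restricted successively to $W_{n-1},\dots,W_j$, and that its restriction to $W_j$ has a simple zero along $W_{j-1}$. Taking successive orders of vanishing gives a valuation $v_P:K^*\to\mathbb Z^n$ with $v_P(u^\alpha)=\alpha$. Here a vector is positive if its last non-zero coordinate is positive. The valuation ring of $v_P$ determines $P$. Indeed, its rank one coarsening determines $W_{n-1}$, and one continues in the residue field $k(W_{n-1})$.

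The parameters form a separating transcendence basis of $K$. In characteristic $p$ this holds because the $p^n$ monomials $u^\alpha$ with $0\le\alpha_i<p$ have distinct values modulo $p$, and so form a basis of $K$ over $K^p$. The same applies to $u_1,\dots,u_j$ on $W_j$. Successive completions and Hensel's lemma then give an embedding
$$
K\subset k((u_1))\cdots((u_n)),
$$
under which $v_P(h)$ is the smallest exponent in the expansion of $h$. Put $d\log u=\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}$. The {\it residue} $\res_P\omega$ of the form $\omega=h\,d\log u$ is the constant term of $h$. It does not depend on the parameters (\cite{P}, \cite{L}).

We will use the following property of the expansions.
\begin{itemize}
\item[$(*)$] For each $h\in K$ there is an $M$ such that the last non-zero coordinate of every non-zero exponent occurring in $h$ is at least $-M$.
\end{itemize}
Indeed, it suffices to bound the pole order of $h$ in $u_n$, the pole order in $u_{n-1}$ of the coefficient of $u_n^0$, and so on.

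\begin{df}
Let $h\in K^*$ and $v_P(h)\ge0$. The {\it level} of $h$ at $P$ is the position of the last non-zero coordinate of $v_P(h)$. It is $0$ if $v_P(h)=0$. The zero function has level $n+1$, and functions with $v_P(h)<0$ have no level. The level of a form $h\,d\log u$ is the level of $h$.
\end{df}

The functions of level at least $j$ form an ideal in the valuation ring. The level of a product is the maximum of the levels. A function regular at $V_0$ has level $j$ if it vanishes on $V_{j-1}$ and not on $V_j$, where $V_{-1}=\emptyset$.

A non-zero form has level $j$ exactly when one can take its Poincar\'e residues successively along $W_{n-1},\dots,W_j$, each time at a simple pole, and the resulting form on $W_j$ has no pole along $W_{j-1}$. For $j=0$ the last condition is void. In particular, the level does not depend on the parameters, and a form of level $0$ has a non-zero residue.

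For a Weil divisor $E$ on a normal variety $X$ of dimension $n$, let $L(E)$ be the space of rational $n$-forms $\omega$ with $\operatorname{div}\omega+E\ge0$.

Suppose that $\operatorname{char}k=p>0$. The {\it Cartier operator} $C$ (see \cite[Section 1.3]{BK}) is an additive operator on rational $n$-forms. It satisfies $C(a^p\omega)=aC(\omega)$ and preserves regularity on smooth open sets. For any separating transcendence basis $u$, it sends $u^\alpha d\log u$ to $u^{\alpha/p}d\log u$ if $p$ divides $\alpha$, and to zero otherwise.

\begin{lem}\label{cartier}
Let $q=p^e$, and let $P$ be a Parshin point of $X$.
\begin{enumerate}
\item $C^e$ maps $L(qE)$ to $L(E)$.
\item $(\res_PC\omega)^p=\res_P\omega$, and $C$ preserves the forms of level at least $j$ at $P$.
\item For every $\omega$, the form $C^e\omega$ has level at least $0$ at $P$ for all large $e$.
\end{enumerate}
\end{lem}

\begin{proof}
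Let $\omega\in L(qE)$, and let $t$ be a local equation of $E$ on $X_{\reg}$. Then $tC^e\omega=C^e(t^q\omega)$ is regular, which proves (1). Writing a function in the monomial basis of $K$ over $K^p$, one finds
$$
C\Big(\sum a_\alpha u^\alpha\,d\log u\Big)=\sum a_{p\alpha}^{1/p}u^\alpha\,d\log u .
$$
Dividing an exponent by $p$ changes neither the position nor the sign of its last non-zero coordinate. This gives (2). If $q$ exceeds the number $M$ in $(*)$, no negative exponent of $\omega$ is divisible by $q$. This gives (3).
\end{proof}

\subsection{Counting by Means of Common Parameters.}

\begin{lem}\label{count}
Let $\cP$ be a non-empty set of Parshin points of an irreducible variety with function field $K$. Suppose that $\varphi_j\in K$ has level $j$ at every $P\in\cP$, for $j=1,\dots,n$. Then the $\varphi_j$ are algebraically independent and
$$
|\cP|\le[K:k(\varphi_1,\dots,\varphi_n)].
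$$
\end{lem}

\begin{proof}
The vectors $v_P(\varphi_j)$ form a triangular matrix with positive diagonal. Hence the map $\beta\mapsto v_P(\varphi^\beta)$ is injective and preserves the order. So the value of a non-zero polynomial in the $\varphi_j$ is the value of its smallest monomial. It follows that the $\varphi_j$ are algebraically independent, and that the valuation rings of all $P\in\cP$ have the same intersection with $k(\varphi_1,\dots,\varphi_n)$. These rings are distinct. The number of extensions of a valuation to a finite field extension is at most the degree of the extension \cite[Chapter VI, \S11]{ZS}.
\end{proof}

\begin{lem}\label{bezout}
Let $X$ be an irreducible projective variety of dimension $n$. Let $\varphi_1,\dots,\varphi_n$ be algebraically independent, and let $\varphi_j$ be a ratio of two sections of a nef line bundle $A_j$. Then $[k(X):k(\varphi_1,\dots,\varphi_n)]\le A_1\cdots A_n$.
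\end{lem}

\begin{proof}
Work on the normalized graph of $\varphi:X\dashrightarrow(\PP^1)^n$. Let $M_j$ be the pull-back of a point of the $j$-th factor. The degree of the field extension is $M_1\cdots M_n$. The classes $M_j$ and $A_j$ are nef, and $A_j-M_j$ is effective. So replacing the $M_j$ by the $A_j$ one at a time does not decrease the product.
\end{proof}

\subsection{Construction of Common Parameters.}

\begin{te}\label{parameters}
Let $X$ be a normal irreducible projective variety of dimension $n$, let $D$ be a reduced divisor on $X$, and let $X\to\PP^N$ be a finite morphism. Let $\cP$ be a finite non-empty set of Parshin points essential for $X_{\reg}\setminus D$. Let $H$ be the pull-back of a hyperplane, and assume that $H$ contains none of their points $V_0$. Then there are forms
$$
\theta_j\in L(D+(j+1)H),\qquad j=0,\dots,n,
$$
such that $\theta_j$ has level $j$ at every $P\in\cP$.

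If each $P\in\cP$ carries a non-zero residue of a form regular on all of $X_{\reg}\setminus D$, then one can take $\theta_0\in L(D)$.
\end{te}

The common parameters will be the functions $\varphi_j=\theta_j/\theta_0$.

\begin{proof}
Fix $j$ and $P\in\cP$. It is enough to find a form in the required space with level $j$ at $P$ and level at least $j$ at all points of $\cP$. A general linear combination of these forms, over all $P$, then serves as $\theta_j$.

We first assume that $\operatorname{char}k=p>0$, and write $q=p^e$.

\smallskip
{\it The form $\theta_0$.} Let $\eta$ be a form showing that $P$ is essential. By Lemma \ref{cartier}, we may replace $\eta$ by $C^e\eta$ and assume that it has level $0$ at $P$. The polar components of $\eta$ outside $D$ do not contain $V_0$. Since $X\setminus H$ is affine, it has a regular function that vanishes on these components and not at $V_0$. After multiplying by a power of this function, $\eta$ still has level $0$ at $P$, and its poles lie in $D\cup H$.

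For large $e$, Lemma \ref{cartier} now shows that $C^e\eta$ lies in $L(D+H)$, has level at least $0$ on $\cP$, and has level $0$ at $P$. If $\eta$ had poles only on $D$ from the start, no multiplication is needed and $C^e\eta\in L(D)$.

\smallskip
{\it The forms $\theta_j$ for $j\ge1$.} Choose general affine linear functions $x_1,\dots,x_j$ on the complement of the hyperplane. They are algebraically independent on the member $V_j$ of each flag in $\cP$. Since the members $V_{j-1}$ have dimension $j-1$, there is a non-zero polynomial $g\in k[x_1,\dots,x_j]$ vanishing on all of them. Then $g$ has level $j$ at every point of $\cP$.

We have no control over the degree of $g$, but the Cartier operator removes this difficulty. Take $q>\deg g$ and put
$$
\eta_\alpha=C^e(x^\alpha g\,\theta_0),\qquad \alpha\in\{0,\dots,q-1\}^j .
$$
The form $x^\alpha g\,\theta_0$ lies in $L(qD+q(j+1)H)$. By Lemma \ref{cartier}, $\eta_\alpha$ lies in $L(D+(j+1)H)$ and has level at least $j$ on $\cP$.

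Write $g^{q-1}=\sum_\alpha b_\alpha^qx^\alpha$ with $b_\alpha\in k[x_1,\dots,x_j]$. Then
$$
\sum_\alpha b_\alpha\eta_\alpha=C^e(g^q\theta_0)=g\,C^e\theta_0 .
$$
The form $C^e\theta_0$ has level $0$ at $P$, so the right hand side has level $j$. The $b_\alpha$ belong to the valuation ring of $P$. Hence some $\eta_\alpha$ has level exactly $j$ at $P$. This finishes the proof in positive characteristic.

\smallskip
{\it Characteristic zero.} We reduce modulo $p$. To do so, we express both the hypothesis and the conclusion through the values of finitely many functions.

Let $h\,d\log u$ be a form showing that $P$ is essential, and take $M$ as in $(*)$. Put
\begin{equation}\label{operator}
h'=\prod_{i=1}^n\prod_{s=1}^M\Big(1+\frac{u_i}{s}\frac{\partial}{\partial u_i}\Big)h\ \in K .
\end{equation}
This operator kills all terms of $h$ with negative exponent and preserves the constant term. Hence $v_P(h')=0$. Conversely, in any characteristic larger than $M$, formula (\ref{operator}) and the equality $v_P(h')=0$ imply that the constant term of $h$ is non-zero.

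Let $L_i=L(D+iH)$ for $0\le i\le n+1$. The residue field of $v_P$ is $k$. So for each $P$ the space $L_i$ has a basis of forms $h\,d\log u$ with distinct values $v_P(h)$. The subspace $L_i(P,j)$ of forms of level at least $j$ at $P$ is spanned by a part of this basis. We have to prove that
\begin{equation}\label{ranks}
\bigcap_{Q\in\cP}L_i(Q,j)\not\subset L_i(P,j+1)
\end{equation}
for $i=j+1$, and also for $i=j=0$ in the last assertion of the theorem. This is a condition on the ranks of finitely many matrices formed from these bases.

Choose a finitely generated subring $R\subset k$, containing the numbers $1/M!$, over which all the data are defined. The data include the varieties $W_j$, the parameters, the forms, the functions $h'$ and the bases. By generic freeness and constructibility \cite[\S\S8--9]{EGA}, we can invert one element of $R$ so that every specialization $R\to\overline{\mathbb F}_p$ has the following properties.
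\begin{itemize}
\item $X$ and the $W_j$ remain normal and irreducible. They define Parshin points with the specialized local parameters, and $H$ avoids the points $V_0$.
\item $D$ remains reduced, and the chosen forms still have poles only on $D$, near $V_0$ or everywhere as the case may be.
\item The reflexive sheaves $\mathcal O(K_X+D+iH)$ specialize to the corresponding sheaves of the fiber, and their global sections commute with specialization.
\item The identities (\ref{operator}), the values $v_P$ of the finitely many functions above, and the ranks in (\ref{ranks}) are preserved.
\end{itemize}
The hypothesis of the theorem thus holds on the fiber. So (\ref{ranks}) holds on the fiber, and therefore over $k$.
\end{proof}

\section{Application to Residues and Coboundary Operators.}

\subsection{The Number of Essential Points.}

\begin{te}\label{general}
Let $X$ be a normal irreducible projective variety of dimension $n$, let $D$ be a reduced divisor, and let $H$ be an ample divisor without base points. Let $A$ be a Cartier divisor such that $A+2H$ is nef and $A-K_X-D$ is linearly equivalent to an effective divisor. Then the number of Parshin points essential for $X_{\reg}\setminus D$ is at most
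$$
(A+2H)(A+3H)\cdots(A+(n+1)H).
$$
\end{te}

\begin{proof}
Let $\cP$ be any finite non-empty set of essential points. Replace $H$ by a general member of $|H|$ and apply Theorem \ref{parameters}. The function $\varphi_j=\theta_j/\theta_0$ has level $j$ on $\cP$. Both $\theta_j$ and $\theta_0$ lie in $L(D+(j+1)H)$, so $\varphi_j$ is a ratio of two sections of $A+(j+1)H$. Lemmas \ref{count} and \ref{bezout} give the bound for $|\cP|$.
\end{proof}

Hyperplanes in $\PP^n$ are {\it in general position} if any $n+1$ or fewer of their equations are linearly independent.

\begin{te}\label{main}
Let $V\subset\PP^N$ be a reduced projective variety of pure dimension $n$ and degree $\delta$. Let $G$ be a hypersurface of degree $d\ge0$ containing no component of $V$. Put $U=V_{\reg}\setminus G$ and $m=\delta+d-1$. Then at most
$$
\delta\,m(m-1)\cdots(m-n+1)
$$
Parshin points of $V$ are essential for $U$.

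For $m\ge n$, equality holds if and only if every component $\Lambda$ of $V$ is a linear space and the divisorial part of $\Lambda\setminus U$ is a union of $m$ hyperplanes in general position.
\end{te}

\begin{proof}[Proof of the inequality]
Let $X$ be the normalization of a component of $V$ of degree $\delta_X$. Let $H$ be the hyperplane class, and let $D$ be the divisorial part of $X\setminus U$.

A general linear projection maps $V$ finitely and birationally onto a hypersurface $V'\subset\PP^{n+1}$ of degree $\delta$. By adjunction, $K_X+\mathfrak c\sim(\delta-n-2)H$, where $\mathfrak c$ is the conductor divisor. This divisor is effective and contains every prime divisor lying over the singular locus of $V'$. The map $V\to V'$ is an isomorphism over $V'_{\reg}$. So $\mathfrak c$ also contains every prime divisor lying over the singular locus of $V$. Hence $D\le\mathfrak c+G|_X$, and
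\begin{equation}\label{adjoint}
(m-n-1)H-K_X-D\ \text{ is linearly equivalent to an effective divisor.}
\end{equation}

If $m<n$, then $L(D+H)=0$, and by Theorem \ref{parameters} there are no essential points. If $m\ge n$, Theorem \ref{general} with $A=(m-n-1)H$ bounds the number of essential points of $X$ by
$$
B=\delta_X\,m(m-1)\cdots(m-n+1).
$$
It remains to sum over the components.
\end{proof}

\subsection{The Case of Equality.}

Let $\ell_1,\dots,\ell_m$ define hyperplanes in general position in $\PP^n$, with $m\ge n$. The ordered $n$-tuples of these hyperplanes cut out $m(m-1)\cdots(m-n+1)$ distinct flags. Each flag is essential, as one sees from the form
$$
d\log(\ell_{i_1}/\ell)\wedge\dots\wedge d\log(\ell_{i_n}/\ell),
$$
where $\ell$ is a linear form not vanishing at $V_0$. This proves that the condition in Theorem \ref{main} is sufficient.

For any $n,\delta,d$, the bound is thus attained when $V$ and $G$ are unions of general hyperplanes in $\PP^{n+1}$. If $m>n$, one can take $\ell$ among the $\ell_i$. A general linear combination of the above forms is then a single form, regular on $U$, that attains the bound. Similarly, $d$ general hyperplane sections of any fixed $V$ give at least $\delta\,d(d-1)\cdots(d-n+1)$ essential points. So the leading term $\delta d^n$ is optimal for every $V$.

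We now prove necessity. Keep the notation of the preceding proof, let $m\ge n$, and suppose that the set $\cP$ of essential points of $X$ has $B$ elements. Choose $H=\{x_0=0\}$ avoiding their points $V_0$. Let $\theta_0,\dots,\theta_n$ be {\it any} forms with the properties in Theorem \ref{parameters}. By (\ref{adjoint}), $\theta_j$ gives a section $g_j$ of $\mathcal O_X(m-n+j)$ such that
$$
\operatorname{div}g_j\ge\operatorname{div}\theta_j+D+(j+1)H,\qquad
\varphi_j=\frac{\theta_j}{\theta_0}=\frac{g_j}{x_0^jg_0}.
$$

\begin{lem}\label{rigid}
For $0\le j<n$, every component of $\{g_{j+1}=\dots=g_n=0\}$ is the $j$-dimensional member of the flag of a point of $\cP$.
\end{lem}

\begin{proof}
By Lemmas \ref{count} and \ref{bezout}, the map $\varphi$ has degree exactly $B$. For general $t\in k^n$ consider the $n$ divisors $g_i=t_ix_0^ig_0$. In $X_{\reg}\setminus\{x_0g_0=0\}$ they meet in a finite scheme of length $B$, which is their total intersection number. By the refined B\'ezout theorem \cite[Sections 12.2--12.3]{F}, any further component of the intersection would contribute positively. So there is none, and $g_1,\dots,g_n,x_0g_0$ have no common zero.

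The set $\{g_1=\dots=g_n=0\}$ misses the ample divisor $H$, so it is finite. Therefore $\{g_{i+1}=\dots=g_n=0\}$ has pure dimension $i$ for each $i$. A given component can thus be included in a flag $Z_n\supset\dots\supset Z_0$ of such components. The function $\varphi_i$ is regular at $Z_0$, and it vanishes on $Z_{i-1}$ and not on $Z_i$. So it has level $i$ at any Parshin point $Q$ over this flag. Lemma \ref{count} gives $|\cP\cup\{Q\}|\le B$, and hence $Q\in\cP$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We apply Lemma \ref{rigid} to special choices of $\theta_n$ and $\theta_{n-1}$.

\smallskip
{\it The component is linear.} Suppose it is not. Then its embedded projective tangent space is not constant. Choose smooth points $z,z'\notin H$ of the component with different tangent spaces, such that $z$ lies on no member $V_{n-1}$ of a flag in $\cP$. Choose $n+1$ linear forms whose common zero set meets the tangent space at $z$ and misses the one at $z'$. Let $y_0,\dots,y_n$ be their ratios to $x_0$. The form
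$$
\sum_i(-1)^iy_i\,dy_0\wedge\dots\wedge\widehat{dy_i}\wedge\dots\wedge dy_n
$$
lies in $L((n+1)H)$ and vanishes at $z$ but not at $z'$. It has no poles outside $H$, so it has level $n$ on $\cP$. Taking it as $\theta_n$ gives $g_n(z)=0$, contrary to Lemma \ref{rigid}.

Thus $X=\PP^n$. We have $\deg D\le m$ by (\ref{adjoint}). The inequality already proved, applied to $\PP^n$ and $D$, forces $\deg D=m$. This settles the case $n=1$, so let $n\ge2$.

\smallskip
{\it The components of $D$ are hyperplanes.} Let $F$ be a homogeneous equation of $D$, and put $f=F(1,x)$ and $dx=dx_1\wedge\dots\wedge dx_n$. For $\xi\in k^{n+1}$ let $F_\xi=\sum\xi_i\,\partial F/\partial x_i$. The vectors $\xi$ for which $F_\xi$ vanishes on some component of $D$ form a finite union $\Xi$ of proper linear subspaces. For $\xi\notin\Xi$ we may take
$$
\theta_n=dx,\qquad \theta_{n-1}=F_\xi(1,x)\,\frac{dx}{f}.
$$
Indeed, for $P\in\cP$ the member $V_{n-1}$ is a component of $D$. The Poincar\'e residue of $\theta_{n-1}$ along it is non-zero. By Euler's identity, $F_\xi(1,x)$ is congruent modulo $f$ to a combination of the $\partial f/\partial x_i$ with polynomial coefficients. So this residue is the restriction of a polynomial $(n-1)$-form and has no pole along $W_{n-2}$. Thus $\theta_{n-1}$ has level $n-1$.

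With this choice $g_n=F$ and $g_{n-1}=F_\xi$. Suppose that a component of $D$ is not a hyperplane, and let $z$ be a general point of it. Then $z$ lies on no member $V_{n-2}$ of a flag in $\cP$. The hyperplane $\{\xi:F_\xi(z)=0\}$ varies with $z$, so it is not contained in $\Xi$. Choosing $\xi\notin\Xi$ in this hyperplane contradicts Lemma \ref{rigid}.

\smallskip
{\it The hyperplanes are in general position.} Let $P\in\cP$. The form $\theta_0$ has a simple pole along $V_{n-1}\not\subset H$, so $V_{n-1}$ is one of the hyperplanes. The Poincar\'e residue of $\theta_0$ along $V_{n-1}$ has poles only on $H$ and on the other hyperplanes, and it has a simple pole along $V_{n-2}\not\subset H$. Continuing in this way, we see that the flag of $P$ is cut out by an ordered $n$-tuple of distinct hyperplanes of $D$.

A linear flag carries only one Parshin point. Since $|\cP|=m(m-1)\cdots(m-n+1)$, all ordered $n$-tuples must cut out complete flags, and these flags must be distinct. So any $n$ of the hyperplanes meet in a single point. No further hyperplane passes through that point, since otherwise two tuples differing only in the last entry would give the same flag.
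\end{proof}

\subsection{Algebraic Tori and Abelian Varieties.}

On these groups the auxiliary divisor $H$ can be removed from the bound. For the torus one obtains the same number as in Kouchnirenko's theorem \cite{K}.

\begin{cor}\label{torus}
\begin{enumerate}
\item Let $f$ be a non-zero Laurent polynomial on $T=(k^*)^n$ with Newton polytope $\Delta$. At most $n!\operatorname{Vol}\Delta$ Parshin points of $T$ are essential for $\{f\ne0\}$.
\item Let $D$ be a reduced divisor on an abelian variety of dimension $n$. At most $D^n$ Parshin points are essential for its complement.
\end{enumerate}
\end{cor}

\begin{proof}
Under a finite \'etale covering, a Parshin point lifts through every point above $V_0$. The local parameters pull back to local parameters, and the expansions do not change. So the lifts of essential points are essential.

For (1), take a smooth projective toric variety $X$ whose fan refines the normal fan of $\Delta$. Let $H$ be very ample on $X$. The polytope $\Delta$ defines a nef divisor $A$ with $A^n=n!\operatorname{Vol}\Delta$. For a positive integer $r$ invertible in $k$, let $D_r$ be the closure of the zero set of $f(x_1^r,\dots,x_n^r)$. The classes $rA-D_r$ and $-K_X$ are effective. If $\cP$ is a finite set of essential points for $\{f\ne0\}$, Theorem \ref{general} applied to $D_r$ gives
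$$
r^n|\cP|\le\prod_{j=1}^n\big(rA+(j+1)H\big).
$$
Divide by $r^n$ and let $r\to\infty$.

For (2), argue in the same way with multiplication by $r$. It has degree $r^{2n}$, the canonical class is trivial, and the pull-back of $D$ is nef and numerically equivalent to $r^2D$.
\end{proof}

\noindent{\bf Remark.} Over $\CC$ the first bound is attained for every lattice zonotope. Take $f=\prod(x^{a_i}-c_i)$ with general $c_i$. Its zero set has normal crossings and has $\sum_{|I|=n}|\det(a_i)_{i\in I}|=\operatorname{Vol}\Delta$ points of multiplicity $n$. Each of them carries $n!$ essential Parshin points. The second bound is attained on a product of elliptic curves by unions of fibers of the projections to the factors.

\subsection{Leray Coboundary Operators.}

In this section $k=\CC$, and homology has rational coefficients. We use the following results of \cite{M1}.
\begin{itemize}
\item For consecutive strata $Z<Z'$, the coboundary operator $\phi_{Z,Z'}$ is Poincar\'e dual to the boundary map in Borel--Moore homology \cite[Theorem 2.3]{M1}.
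\item The iterated coboundary of the point $V_0$ along a complete flag is the sum of the classes $[\tau_P]$ over the Parshin points of that flag, and (\ref{integral}) holds \cite[Section 3.2]{M1}.
\item The torus $\tau_P$ is homologous to the torus $|u_1|=\epsilon_1,\dots,|u_n|=\epsilon_n$ on the branch given by $P$, where $1\gg\epsilon_1\gg\dots\gg\epsilon_n$ (\cite[Section 3.2]{M1}; see also \cite{M2}).
\end{itemize}
We take $\tau_P$ with respect to a stratification whose open strata lie in $U$.

\begin{te}\label{criterion}
Let $V$ and $U$ be as in Theorem \ref{main}, and let $P$ be a Parshin point of $V$. Let $D$ be the divisorial part of $W_n\setminus U$. The following are equivalent.
\begin{enumerate}
\item $[\tau_P]\ne0$ in $H_n(U)$.
\item Some rational $n$-form regular on $U$ has a non-zero residue at $P$.
\item Some form in the finite-dimensional space $L(D)$ has level $0$ at $P$.
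\end{enumerate}
In particular, $[\tau_P]\ne0$ for at most $\delta\,m(m-1)\cdots(m-n+1)$ Parshin points.
\end{te}

\begin{proof}
Conditions (2) and (3) are equivalent by the last assertion of Theorem \ref{parameters}. Formula (\ref{integral}) shows that (2) implies (1).

Assume (1). Let $Y$ be a smooth projective compactification of $U$ whose boundary has simple normal crossings. Let $y\in Y$ be the center of $v_P$. Affine coordinates on $Y$ vanishing at $y$ have positive values under $v_P$. They therefore tend to zero on the above torus when $\epsilon_n,\dots,\epsilon_1$ tend to zero in this order. So $[\tau_P]$ comes from $H_n(U\cap O)$, where $O$ is a small polydisc around $y$.

This group is zero unless $y$ lies on $n$ boundary components, and then it is spanned by the coordinate torus $T_y$. Hence $[\tau_P]$ is a non-zero multiple of $[T_y]\ne0$. By Deligne's theory \cite{D}, the iterated residue at $y$ is a morphism of mixed Hodge structures $H^n(U)\to\QQ(-n)$. It is non-zero, so by strictness it is non-zero on $F^nH^n(U,\CC)$. This space consists of the global logarithmic $n$-forms on $Y$. One of them has a non-zero integral over $\tau_P$, which gives (2).
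\end{proof}

Finally, we consider chains of strata of any length and homology in all degrees. Let $D\subset\PP^n$ be a hypersurface of degree $d\ge1$, and let $U=\PP^n\setminus D$. Fix a Whitney stratification of $\PP^n$ with irreducible algebraic strata, in which $D$ is a union of strata. Let $\sigma=(Z_0<\dots<Z_r)$ be a chain of consecutive strata ending with the open stratum. Write
$$
\phi_\sigma:H_*(Z_0)\to H_*(U)
$$
for the composition of the coboundary operators along $\sigma$ with the map induced by $Z_r\subset U$.

\begin{te}\label{operators}
Fix $1\le c\le n$, and consider the chains $\sigma$ for which $Z_0$ has complex codimension $c$ and $\phi_\sigma\ne0$. All of them have $r=c$, and
$$
\sum_\sigma\deg\overline{Z_0}\le d(d-1)\cdots(d-c+1).
$$
Equality holds for $d>c$ hyperplanes in general position with their natural stratification.
\end{te}

\begin{proof}
Let $\iota:U\to\PP^n$ be the inclusion. The Borel--Moore boundary maps come from the localization triangles of dualizing complexes. Composing them, we see that the transpose of $\phi_\sigma$ is induced by a morphism
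$$
\beta:(R\iota_*\QQ_U)|_{Z_0}\to\QQ_{Z_0}[-(2c-r)]
$$
in the derived category of sheaves on $Z_0$.

Choose a general linear subspace $\Lambda\cong\PP^c$, transversal to all strata. It meets $Z_0$ in $\deg\overline{Z_0}$ points. The cohomology sheaves of the source of $\beta$ are locally constant. Their stalks at $x\in Z_0\cap\Lambda$ are the groups $H^*(U\cap\Lambda\cap O)$, where $O$ is a small ball around $x$. The manifold $U\cap\Lambda\cap O$ is Stein of dimension $c$, so these groups vanish above degree $c$. Hence $\beta=0$ if $r<c$.

If $r=c$, then $\beta$ is determined by the induced map of local systems in degree $c$. Boundary maps commute with transversal sections. So at $x$ this map is, up to sign, evaluation on the iterated coboundary of $x$ along the flag
$$
\overline{Z_c}\cap\Lambda\supset\dots\supset\overline{Z_1}\cap\Lambda\supset\{x\}.
$$
The members of this flag are irreducible by Bertini's theorem.

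Suppose that $\phi_\sigma\ne0$. Since $Z_0$ is connected, the map of local systems is non-zero at every $x\in Z_0\cap\Lambda$. So for each such $x$ some Parshin point $P$ over the above flag has $[\tau_P]\ne0$ in $H_c(U\cap\Lambda\cap O)$.

Let $f$ be an affine equation of $D\cap\Lambda$. By Grothendieck's comparison theorem \cite[Theorem 2]{G}, the cohomology of the local complement of $\{f=0\}$ is computed by germs of meromorphic forms with poles on $\{f=0\}$. So some form $g\,dx_1\wedge\dots\wedge dx_c/f^s$, with $g$ holomorphic near $x$, has a non-zero integral over a small representative of $\tau_P$. This remains true when $g$ is replaced by a Taylor polynomial of high order. By (\ref{integral}), $P$ is essential for $\Lambda\setminus D$.

Distinct pairs $(\sigma,x)$ give distinct flags in $\Lambda$. Theorem \ref{main} applied to $\Lambda$ now proves the inequality.

For $d>c$ hyperplanes in general position, the chains correspond to ordered $c$-tuples of hyperplanes. The image under $\phi_\sigma$ of the class of a point pairs non-trivially with $d\log(\ell_{i_1}/\ell)\wedge\dots\wedge d\log(\ell_{i_c}/\ell)$, where $\ell$ defines one of the remaining hyperplanes. So all these operators are non-zero.
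\end{proof}

\end{document}
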